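\documentclass[11pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title[Shy couplings of many Brownian motions]{Shy couplings of many Brownian motions and pathwise concentration of measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J65. Secondary 58J65, 60E15.}
\keywords{Couplings, Brownian motion, concentration of measure}

\begin{abstract}
We consider $N$ Brownian motions on a compact connected Riemannian manifold $M$, reflected at the boundary if there is one. We show that for every set $G\subset M^N$ of at least half the total volume, and every initial configuration, there is a co-adapted coupling $X=(X_1,\dots,X_N)$ such that with probability one
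\[
d(X(t),G)\le C\big(1+\sqrt N e^{-ct}\big)\qquad\text{for all }t\ge0 .
\]
Here $d$ is the Riemannian distance of $M^N$, and $C,c>0$ depend only on $M$. In particular, after a time of order $\log N$, any given Lipschitz function of the configuration can be held constant forever, up to an error which does not depend on $N$. No assumption is made on curvature, convexity or symmetry. We also characterize, for any number of particles, the closed sets to which a co-adapted coupling can be confined.
\end{abstract}

\maketitle

\section{Introduction}

In the stochastic version of Rad\'o's ``Lion and Man'' problem both players move as Brownian motions, and a strategy is a coupling. A single Brownian motion in a compact arena goes everywhere. The question is therefore how much can be guaranteed, with probability one and for all time, merely by correlating the motions.

For two particles, what can be guaranteed depends delicately on the geometry. Pascu and Popescu \cite{PP1} found all the functions of time which occur as the distance between two co-adapted Brownian motions in a space of constant curvature. The Lion can approach the Man at an exponential rate on the sphere, while in Euclidean and hyperbolic space he cannot make the distance decrease deterministically at all. On general manifolds such results are governed by the Ricci curvature \cite{PP2,RS}. In the opposite direction, Benjamini, Burdzy and Chen \cite{BBC} called a coupling \emph{shy} if with positive probability the particles stay a positive distance apart forever. Shy couplings exist on closed manifolds of dimension at least two \cite{Ken,PP2}. For reflected Brownian motion they do not exist in bounded regular domains which are convex, $\mathrm{CAT}(0)$ or star-shaped \cite{BBC,Ken,BBK1,BBK2}.

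Much less is known for more than two particles. Bramson, Burdzy and Kendall \cite{BBK1} ask for results on multiple shyness, by analogy with pursuit by several lions \cite{Cro}. On a sphere, any number of particles can be moved rigidly by a Brownian rotation, a construction credited to T. L\'evy in \cite{PP1}, but this relies on symmetry. In a discrete setting there are the avoidance couplings of \cite{AHMWW}.

We study the following general problem. Given a set $G$ of configurations of $N$ particles, can $N$ Brownian motions be coupled so that they are certain to come near $G$ by a prescribed time, and to remain near $G$ forever? Some restriction on $G$ is needed, since each particle becomes uniformly distributed. Our main result is that it suffices for $G$ to be large in measure.

Let $M$ be a compact connected Riemannian manifold of dimension $n\ge1$ with smooth, possibly empty, boundary. Bounded smooth Euclidean domains are included. Brownian motion on $M$ is normally reflected at $\partial M$. On $M^N$ we write $\mu$ for the normalized volume and $d(x,y)=(\sum_i d(x_i,y_i)^2)^{1/2}$ for the distance. Thus $M^N$ has diameter of order $\sqrt N$.

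\begin{theorem}\label{t:main}
There are constants $C,c>0$, depending only on $M$, with the following property. For every $N\ge1$, every Borel set $G\subset M^N$ with $\mu(G)>0$, and every $x\in M^N$, there exists a co-adapted coupling $X=(X_1,\dots,X_N)$ of Brownian motions on $M$ starting at $x$ such that, almost surely,
\begin{equation}\label{e:main}
d(X(t),G)\le C\Big(1+\sqrt{\log\tfrac1{\mu(G)}}+\sqrt N\,e^{-ct}\Big)\qquad\text{for all }t\ge0 .
\end{equation}
\end{theorem}

Apart from the values of $C$ and $c$, none of the three terms can be improved (Remark~\ref{r:sharp}). The concentration of measure phenomenon \cite{Led} says that $N$ independent uniform points are likely to be within bounded distance of any set of measure $1/2$. Independent Brownian motions nevertheless visit every open subset of $M^N$. Theorem~\ref{t:main} says that a coupling can replace ``likely at each time'' by ``certain at all times'', while every particle remains an exact Brownian motion in the joint filtration. For instance, in a convex domain no two particles can be kept apart, and yet a large population can be kept evenly spread forever.

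The reason why many particles behave differently from two is the following. To keep a function $\Phi(X)$ below a given level, one has to cancel its martingale part $\sum_i\langle\nabla_i\Phi,dB_i\rangle$. For $N=2$ this requires the equality $|\nabla_1\Phi|=|\nabla_2\Phi|$. For larger $N$ it requires only that no single term dominate. If $\Phi$ is the distance to a set $F$, this is automatic once $\Phi$ is large compared with the diameter of $M$. The drift of $\Phi(X)$ is then controlled by the mean curvature of $\partial F$. We produce sets $F$ with large mean curvature of the right sign by solving a variational problem.

The paper is organized as follows. Section~\ref{s:p} contains notation and the geometric tools. In Section~\ref{s:crit} we characterize the closed sets to which a co-adapted coupling can be confined (Theorem~\ref{t:crit}). This gives a necessary and sufficient condition for the existence of shy couplings of any number of particles. In Section~\ref{s:conc} we construct the sets $F$, and in Section~\ref{s:proof} we prove Theorem~\ref{t:main}. Section~\ref{s:cor} contains corollaries and remarks, and returns to the Lion and the Man.

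Several ideas are borrowed. The proof of Theorem~\ref{t:crit} combines Strassen's duality \cite{Str} with the classical passage from a maximum principle to a martingale problem \cite[Theorem 4.5.4]{EK}. The link between controlled martingales and mean curvature is due to Buckdahn, Cardaliaguet and Quincampoix \cite{BCQ} and to Soner and Touzi \cite{ST}; there the laws of the coordinates are not prescribed. Taking parallel sets of a variational hypersurface comes from Gromov's proof of L\'evy's inequality \cite[Appendix C]{Gro}. The conformal change of metric which makes the boundary convex was used by Wang \cite{Wang}.

\section{Preliminaries}\label{s:p}

Consider finitely many Feller processes with continuous paths on compact metric spaces $E_i$, with semigroups $P^i_t$. A continuous process $Z=(Z_i)$ in $\prod_iE_i$ is a \emph{co-adapted coupling} of them if
\begin{equation}\label{e:co}
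\E\big[f(Z_i(s+t))\,\big|\,Z(u),\,u\le s\big]=P^i_tf(Z_i(s))
\end{equation}
for all $i$, all $s,t\ge0$ and all $f\in C(E_i)$. For two processes this is the definition in \cite{Ken}.

We denote by $\nu$ the inward unit normal of $\partial M$, and by $\D$ the space of smooth functions $\psi$ on $M$ with $\partial_\nu\psi=0$. Brownian motion on $M$ is a Feller process with generator $\frac12\Delta$, and $\D$ is a core. The sets $\{x_i\in\partial M\}$ are called the \emph{walls} of $M^N$.

For a Borel set $A\subset M^N$, let $\Per(A)$ be its perimeter in the interior of $M^N$, normalized in the same way as $\mu$. We use the standard facts about perimeter from \cite[Chapter 3]{AFP}: compactness, lower semicontinuity, submodularity, the coarea formula and the divergence theorem.

We also need the following theorem of Barthe and Maurey \cite{BM}, which builds on Bobkov \cite{Bob}. If a probability measure with a density on a Riemannian manifold has isoperimetric profile at least $a$ times the Gaussian one, then so do all of its powers. The relative isoperimetric inequality of $M$ gives the hypothesis for some $a>0$. Hence there is $h>0$, independent of $N$, such that
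\begin{equation}\label{e:iso}
\Per(A)\ge h\,v\sqrt{\log(1/v)},\qquad v=\min\{\mu(A),1-\mu(A)\},\quad A\subset M^N .
\end{equation}

Let $g$ be the metric of $M$. Fix a smooth function $\alpha\le0$ such that $\partial M$ is strictly convex for $\tilde g=e^{2\alpha}g$. It is enough to take $-\partial_\nu\alpha$ large, and we take $\alpha=0$ if $\partial M=\emptyset$ or $n=1$. Let $\delta$ be the distance of $\tilde g$, both on $M$ and on $M^N$. Then $\delta\le d\le e^{\max|\alpha|}\delta$. For $F\subset M^N$ we write
\[
F_r=\{x\in M^N:\delta(x,F)\le r\}.
\]
Unless stated otherwise, norms, gradients and Hessians refer to $g$.

\begin{lemma}\label{l:bar}
There is $K\ge1$, depending only on $M$, such that the following holds for all distinct $x,y\in M$. There are a smooth function $b$ near $(x,y)$ in $M\times M$ and a linear isometry $J:T_yM\to T_xM$ such that $b\ge\delta^2/2$, with equality at $(x,y)$, and such that at $(x,y)$:
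\begin{enumerate}
\item $|\nabla_xb|$ and $|\nabla_yb|$ lie between $\delta/K$ and $K\delta$, and $\Hess b$ has operator norm at most $K$;
\item the quadratic form $v\mapsto\Hess b\big((Jv,v),(Jv,v)\big)$ has trace at most $K\delta^2$;
\item $\langle\nabla_xb,\nu\rangle<0$ if $x\in\partial M$, and $\langle\nabla_yb,\nu\rangle<0$ if $y\in\partial M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $M$ and both metrics slightly beyond the boundary. Let $\gamma:[0,1]\to M$ be a minimizing $\tilde g$-geodesic from $x$ to $y$. By strict convexity, $\gamma$ can meet $\partial M$ only at its endpoints, and only transversally. For small $u\in T_xM$ and $v\in T_yM$, let $u(s),v(s)$ be their $\tilde g$-parallel extensions along $\gamma$. Define $b(\widetilde{\exp}_xu,\widetilde{\exp}_yv)$ to be the $\tilde g$-energy $\frac12\int_0^1|\dot\sigma|_{\tilde g}^2$ of the path
\[
\sigma(s)=\widetilde{\exp}_{\gamma(s)}\big((1-s)u(s)+sv(s)\big).
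\]
By transversality, $\sigma$ lies in $M$ when its endpoints do. Hence $b\ge\delta^2/2$.

By the first variation formula, the $\tilde g$-gradient of $b$ is $(-\dot\gamma(0),\dot\gamma(1))$. This gives (3) and the gradient bounds in (1). Let $\Gamma=\widetilde\nabla-\nabla$ be the difference of the two connections, which is a smooth tensor. For $|u|,|v|\le1$ the second variation formula gives
\[
\Hess b\big((u,v),(u,v)\big)=|v-u(1)|_{\tilde g}^2+\tilde g\big(\dot\gamma(1),\Gamma(v,v)\big)-\tilde g\big(\dot\gamma(0),\Gamma(u,u)\big)+O(\delta^2).
\]
This is bounded, which completes (1). The map $Jv=e^{\alpha(x)-\alpha(y)}v(0)$ is a $g$-isometry, and $e^{\alpha(x)-\alpha(y)}=1+O(\delta)$. Moreover the function $s\mapsto\tilde g(\dot\gamma(s),\Gamma(v(s),v(s)))$ is $O(\delta)$ and has derivative $O(\delta^2)$. So for $u=Jv$ the right side is $O(\delta^2)$, which gives (2).
\end{proof}

\section{Couplings confined to a closed set}\label{s:crit}

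In this section the Feller processes are arbitrary, as in Section~\ref{s:p}. We denote their generators by $L_i$ and fix cores $\D_i$.

\begin{theorem}\label{t:crit}
For a non-empty closed set $S\subset\prod_iE_i$ the following are equivalent.
\begin{enumerate}
\item From every point of $S$ there starts a co-adapted coupling which almost surely stays in $S$ for all time.
\item Whenever $\psi_i\in\D_i$ and $\sum_i\psi_i(z_i)$ attains its maximum over $S$ at the point $z$, we have $\sum_iL_i\psi_i(z_i)\le0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1) and start the coupling at a maximum point $z$. Then $\sum_iP^i_t\psi_i(z_i)\le\sum_i\psi_i(z_i)$, and differentiation at $t=0$ gives (2).

Assume (2). For $\beta>0$ let $Q_i=\beta(\beta-L_i)^{-1}$ be the transition kernel of the $i$-th process at an exponential time of rate $\beta$. We claim that for each $z\in S$ there is a probability measure on $S$ with marginals $Q_i(z_i,\cdot)$. The tuples of marginals of probability measures on $S$ form a compact convex set. If the claim fails, the Hahn--Banach theorem gives continuous functions $f_i$ with
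\[
\sum_iQ_if_i(z_i)>\max_{w\in S}\sum_if_i(w_i).
\]
Since $\D_i$ is a core, we may assume that $f_i=\psi_i-\beta^{-1}L_i\psi_i$ with $\psi_i\in\D_i$. Then $Q_if_i=\psi_i$. If $w$ maximizes $\sum_i\psi_i$ over $S$, then (2) gives
\[
\sum_if_i(w_i)\ge\sum_i\psi_i(w_i)\ge\sum_i\psi_i(z_i),
\]
a contradiction. This proves the claim.

The pairs consisting of a point $z$ and such a measure form a compact set, so the measure can be chosen as a Borel function of $z$. This defines a Markov chain $Z^\beta(k)$ on $S$, which we start at the given point. With respect to the filtration of the whole chain, the $i$-th coordinate is a Markov chain with kernel $Q_i$. It therefore has the law of the $i$-th Feller process sampled at the points of a Poisson process of rate $\beta$.

As $\beta\to\infty$, each coordinate of $t\mapsto Z^\beta(\lfloor\beta t\rfloor)$ converges in law to a continuous process. Hence along a subsequence the whole vector converges in law to a continuous process $Z$, which stays in $S$ because $S$ is closed. For continuous $f$ we have $Q_i^kf\to P^i_tf$ uniformly when $k/\beta\to t$. Testing the Markov property of the coordinates against bounded continuous functions of finitely many earlier positions, we obtain \eqref{e:co} in the limit.
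\end{proof}

\begin{corollary}\label{c:shy}
Let $S_0\subset M^N$ be closed. Some co-adapted coupling of $N$ Brownian motions stays in $S_0$ forever with positive probability if and only if $S_0$ contains a non-empty closed set satisfying condition (2) of Theorem~\ref{t:crit}.
\end{corollary}

\begin{proof}
Only necessity needs proof. The laws of co-adapted couplings form a compact set, since the marginals are tight and \eqref{e:co} passes to limits. The conditional law of the future, given the past up to a fixed time, is almost surely again that of a co-adapted coupling. By L\'evy's zero-one law, some of these conditional laws give the closed event of staying in $S_0$ a probability arbitrarily close to $1$. By compactness, some coupling gives it probability $1$. The set $S$ of starting points of all such couplings is non-empty and closed. By conditioning at rational times, these couplings stay in $S$. Now apply Theorem~\ref{t:crit}.
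\end{proof}

The choice $S_0=\{x:d(x_i,x_j)\ge\varepsilon\text{ for all }i\ne j\}$ gives a criterion for shyness.

\section{Sets with concave boundary}\label{s:conc}

We call a non-empty closed set $F\subset M^N$ \emph{$\kappa$-concave} if it has the following property. Let $\varphi$ be smooth near a point $y\in F$, with $\nabla\varphi(y)\neq0$ and with non-negative inward normal derivatives on the walls near $y$. If the restriction of $\varphi$ to $F$ has a local maximum at $y$, then
\begin{equation}\label{e:conc}
\tr\big(\Hess\varphi(y)|_{\nabla\varphi(y)^\perp}\big)\le-\kappa|\nabla\varphi(y)| .
\end{equation}
This is a weak way of saying that the complement of $F$ has mean curvature at least $\kappa$. We show that such sets can be found near any set of large measure.

We first record a consequence of \eqref{e:iso}. Let $H\subset M^N$ be non-empty and put $v(u)=1-\mu(H_u)$. The function $\delta(\cdot,H)$ is $1$-Lipschitz, so the coarea formula gives
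\begin{equation}\label{e:coarea}
\int_{u_1}^{u_2}\Per(H_u)\,du\le v(u_1)-v(u_2),\qquad 0\le u_1<u_2 .
\end{equation}
By \eqref{e:iso}, the function $\sqrt{\log(1/(1-v))}$ decreases at rate at least $h/2$ while $v\ge1/2$, and $\sqrt{\log(1/v)}$ increases at rate at least $h/2$ once $v\le1/2$. In particular,
\begin{equation}\label{e:com}
\mu(H)\ge e^{-s^2}\quad\Longrightarrow\quad\mu\big(H_{2(s+\sigma)/h}\big)\ge1-e^{-\sigma^2}\qquad(s,\sigma\ge0).
\end{equation}

\begin{theorem}\label{t:hull}
Let $H\subset M^N$ be closed with $\mu(H)\ge1-e^{-\sigma^2}$, where $\sigma\ge\max\{2,4/h\}$. Let $U\ge1$ and put $\tau=\sigma+h(U-1)/2$. Then there is an $(h\tau/4)$-concave set $F\subset H_U$ with $\mu(F)\ge1-e^{-\tau^2}$.
\end{theorem}

\begin{proof}
By the preceding discussion, $v(U-1)\le e^{-\tau^2}$. By \eqref{e:coarea} there is $u\in[U-1,U]$ such that the open set $B=M^N\setminus H_u$ satisfies
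\[
\mu(B)\le e^{-\tau^2},\qquad\Per(B)\le e^{-\tau^2}.
\]
Put $\kappa=h\tau/4\ge1$. By compactness and lower semicontinuity, there is a set $A$ which minimizes
\[
\mathcal E(A)=\Per(A)-\kappa\mu(A)\qquad\text{subject to}\quad A\supset B,\quad\mu(A)\le e^{-\tau^2/4}.
\]
The volume constraint and \eqref{e:iso} give $\Per(A)\ge2\kappa\mu(A)$. Therefore
\[
\mu(A)\le\kappa\mu(A)\le\mathcal E(A)\le\mathcal E(B)\le e^{-\tau^2},
\]
so the volume constraint is not attained. Let $F$ be the support of the restriction of $\mu$ to $M^N\setminus A$. Then $\mu(F)\ge1-e^{-\tau^2}$, and $F\subset H_U$ because $B$ is open.

Suppose that \eqref{e:conc} fails for some $\varphi$ and $y$. We may assume that the local maximum is strict. Indeed, we can subtract $\sum_i|z_i|^4$ from $\varphi$, where $z_i$ are coordinates centered at $y_i$, taken to be boundary normal coordinates if $y_i\in\partial M$. This changes neither the first two derivatives at $y$ nor the normal derivatives on the walls.

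Let $\xi=\nabla\varphi/|\nabla\varphi|$. The failure of \eqref{e:conc} means that $\dv\xi>-\kappa$ on a small neighborhood $V$ of $y$. For small $\eta>0$ put
\[
W=V\cap\{\varphi>\varphi(y)-\eta\},\qquad E=W\setminus A .
\]
Since $y\in F$, we have $\mu(E)>0$. Since the maximum is strict, $E$ shrinks to $y$ as $\eta\to0$, up to a null set. So for small $\eta$ the set $E$ is relatively compact in $V$, and $A\cup E$ is admissible.

The field $\xi$ has unit length, is the inner normal of $W$, and does not point outward on the walls. Writing $D1_A$ for the distributional gradient in the interior of $M^N$, the divergence theorem gives
\[
\Per(W\setminus E;V)\ge\int_V\xi\cdot D1_W-\int_V\xi\cdot D1_E\ge\Per(W;V)+\int_E\dv\xi\,d\mu .
\]
We have $A\cap W=W\setminus E$ and $A\cup W=A\cup E$. Submodularity in $V$ therefore yields
\[
\Per(A\cup E)-\Per(A)\le\Per(W;V)-\Per(W\setminus E;V)\le-\int_E\dv\xi\,d\mu<\kappa\mu(E).
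\]
Thus $\mathcal E(A\cup E)<\mathcal E(A)$, a contradiction.
\end{proof}

\section{Couplings of many Brownian motions on $M$}\label{s:proof}

A concave set need not satisfy the criterion of Theorem~\ref{t:crit}. For example, when $n\ge2$ the set of configurations in which the first particle avoids a small ball is concave, and no coupling can stay in it. The next lemma shows that enlarging the set by a fixed amount removes every such obstruction. Put
\[
R=\max\{1,\,2K^2\diam M\}.
\]

\begin{lemma}\label{l:key}
Let $F\subset M^N$ be $\kappa$-concave and let $R\le r\le\kappa/(16K^2)$. Let $\psi(x)=\sum_i\psi_i(x_i)$ with $\psi_i\in\D$, and suppose that $\psi$ attains its maximum over $F_r$ at $x$. Then there is $\ell\ge0$ such that
\begin{equation}\label{e:key}
\sum_i\Delta\psi_i(x_i)\le-\frac{\kappa\ell}{2K}\qquad\text{and}\qquad\max_{F_{r-\varepsilon}}\psi\ge\psi(x)-\ell\varepsilon+o(\varepsilon)\quad\text{as }\varepsilon\downarrow0 .
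\end{equation}
\end{lemma}

\begin{proof}
Let $y$ be a $\delta$-nearest point of $F$ to $x$. If $\delta(x,y)<r$, then each $\psi_i$ has a local maximum at $x_i$. By the Neumann condition, $\Delta\psi_i(x_i)\le0$ even when $x_i\in\partial M$, and we take $\ell=0$.

Assume from now on that $\delta(x,y)=r$. Let $I=\{i:x_i\ne y_i\}$, and use the subscript $I$ for the corresponding coordinates. For $i\in I$ take $b_i$ and $J_i$ from Lemma~\ref{l:bar}, and set
\[
B(x'_I,y'_I)=\sum_{i\in I}b_i(x_i',y_i'),\qquad J=\bigoplus_{i\in I}J_i,\qquad\psi_I=\sum_{i\in I}\psi_i .
\]
At $(x_I,y_I)$ we have $B=r^2/2$ and $|\nabla_xB|,|\nabla_yB|\ge r/K$, and $\Hess B$ has operator norm at most $K$. Let $p$ and $q$ be the unit vectors in the directions of $\nabla_xB$ and $\nabla_yB$. Since $r\ge R$, the components of $p$ satisfy
\begin{equation}\label{e:spread}
|p_i|\le K^2\diam M/r\le1/2,\qquad i\in I .
\end{equation}

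\emph{Step 1: first order conditions.} The point $x_I$ is a local maximum of $\psi_I$ subject to $B(\cdot,y_I)\le r^2/2$ and $x_i'\in M$. The direction $-p$ strictly decreases $B$, and by Lemma~\ref{l:bar}(3) it points strictly inward at each $x_i\in\partial M$. So there are multipliers $\lambda\ge0$ and $m_i\ge0$ with
\[
\nabla\psi_i(x_i)=\lambda\nabla_xb_i-m_i\nu,\qquad i\in I,
\]
where the last term is present only if $x_i\in\partial M$. In that case the Neumann condition and Lemma~\ref{l:bar}(3) force $\lambda=m_i=0$. Hence $\nabla\psi_I=\lambda\nabla_xB$ in all cases, and if $\lambda>0$ then the points $x_i$, $i\in I$, are interior.

Put $\ell=\lambda r$. Moving $x_I$ in the direction $-p$ until $B=(r-\varepsilon)^2/2$ proves the second inequality in \eqref{e:key}.

Suppose that we move a single coordinate $x_i$ by $\varepsilon$ along a smooth curve in $M$ with initial direction $e$, where either $i\notin I$ or $\langle\nabla_xb_i,e\rangle\le0$. Then $\delta(\cdot,y)$ increases by at most $O(\varepsilon^2)$, and a further displacement of size $O(\varepsilon^2)$ toward $y$ returns us to $F_r$. With the Neumann condition, this shows that $\nabla\psi_i(x_i)=0$ for $i\notin I$.

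If $\lambda=0$, then $\nabla\psi(x)=0$, and the further displacement changes $\psi$ by $O(\varepsilon^3)$. So $\Hess\psi_i(e,e)\le0$ for every direction $e$ as above. Each $T_{x_i}M$ has an orthonormal basis of such directions: include $\nu$ if $x_i\in\partial M$, and choose the signs of the other vectors. Thus \eqref{e:key} holds when $\lambda=0$, and we now assume $\lambda>0$.

\emph{Step 2: the direction $p$.} Let $\Lambda=\Hess\psi_I(x_I)$. We claim that
\begin{equation}\label{e:normal}
\Lambda(p,p)\le\lambda K .
\end{equation}
The second order condition for the constrained maximum says that $\Lambda\le\lambda\Hess_xB$ on $p^\perp$. So the form $Q=\lambda K\,\mathrm{Id}-\Lambda$ is non-negative on $p^\perp$. If $Q$ has no negative eigenvalue, the claim is clear. Otherwise let $-\theta<0$ be one. Since $Q$ is block diagonal, a corresponding unit eigenvector $e$ can be chosen in a single block $T_{x_i}M$. Then $a=\langle p,e\rangle$ is non-zero, and $|a|\le1/2$ by \eqref{e:spread}. The vector $p-e/a$ lies in $p^\perp$, so
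\[
0\le Q(p-e/a,\,p-e/a)=Q(p,p)+2\theta-\theta/a^2\le Q(p,p).
\]
This proves \eqref{e:normal}.

\emph{Step 3: the directions orthogonal to $p$.} Choose a linear map $T:\bigoplus_IT_{y_i}M\to\bigoplus_IT_{x_i}M$ which agrees with $J$ on $q^\perp\cap J^{-1}(p^\perp)$, maps $q^\perp$ isometrically onto $p^\perp$, and satisfies
\[
Tq=-\frac{|\nabla_yB|}{|\nabla_xB|}\,p .
\]
Then $dB(Tv,v)=0$ for all $v$. For $y'_I=\exp_{y_I}v$ near $y_I$ (using the extension of $M$ at boundary points), define
\[
x'_I=\exp_{x_I}\big(Tv+\zeta(v)p\big),
\]
where $\zeta$ is determined by the equation $B(x_I',y_I')=r^2/2$. By the implicit function theorem, $\zeta$ is smooth and $\zeta(v)=O(|v|^2)$. For $i\notin I$ put $x'_i=y_i'$. Finally let $\varphi(y')=\psi(x')$.

If $y'\in F$, then $x'\in F_r$. So $\varphi$ has a local maximum on $F$ at $y$. We can write
\[
\varphi(y')=\big[\psi_I(x'_I)-\lambda B(x'_I,y'_I)\big]+\lambda r^2/2+\sum_{i\notin I}\psi_i(y_i'),
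\]
and the bracket has zero gradient in $x'_I$ at $(x_I,y_I)$. Consequently $\nabla\varphi(y)=-\lambda\nabla_yB\neq0$, and for $v\in\bigoplus_IT_{y_i}M$,
\[
\Hess\varphi(v,v)=\Lambda(Tv,Tv)-\lambda\Hess B\big((Tv,v),(Tv,v)\big).
\]
Near $y$, the inward normal derivative of $\varphi$ on the $i$-th wall is zero if $i\notin I$, and is positive if $i\in I$ by Lemma~\ref{l:bar}(3). So \eqref{e:conc} applies, and gives
\begin{equation}\label{e:tang}
\sum_{i\notin I}\Delta\psi_i(x_i)+\tr(\Lambda|_{p^\perp})\le\lambda\sum_j\Hess B\big((Tv_j,v_j),(Tv_j,v_j)\big)-\frac{\kappa\lambda r}{K},
\end{equation}
where $(v_j)$ is any orthonormal basis of $q^\perp$.

Choose this basis so that $Tv_j=Jv_j$ for all but at most one $j$. Replacing $T$ by $J$ in the last sum, and then adding the term with $v=q$, changes that sum by at most $6K$. The result is at most $Kr^2$, by Lemma~\ref{l:bar}(2). Adding \eqref{e:normal} to \eqref{e:tang} and using $1\le r\le\kappa/(16K^2)$, we obtain
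\[
\sum_i\Delta\psi_i(x_i)\le\lambda\Big(Kr^2+7K-\frac{\kappa r}K\Big)\le\ell\Big(8Kr-\frac\kappa K\Big)\le-\frac{\kappa\ell}{2K}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We construct a chain of concave sets leading from $G$ to the whole space, and then move the particles down this chain. Put
\[
\vartheta=1+\frac{h^2}{512K^2},\qquad\sigma_k=\vartheta^k\sigma_0,\qquad\kappa_k=\frac{h\sigma_k}4,\qquad r_k=\frac{\kappa_k}{16K^2}.
\]
Here $\sigma_0\ge\max\{2,4/h\}$ is chosen so that $r_0\ge\max\{4,2R\}$. All these numbers depend only on $M$.

Write $\mu(G)=e^{-s^2}$ and $u_0=2(s+\sigma_0)/h$. By \eqref{e:com}, we may apply Theorem~\ref{t:hull} to $H=G_{u_0}$ with $\sigma=\sigma_0$ and $U=1$. Call the resulting set $F^0$. Given $F^k$, apply the theorem to $H=F^k$ with $\sigma=\sigma_k$ and $U=r_k/2$, and call the result $F^{k+1}$. In this application $\tau\ge\sigma_k+hr_k/8=\sigma_{k+1}$. By induction, each $F^k$ is $\kappa_k$-concave and has measure at least $1-e^{-\sigma_k^2}$. Moreover
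\begin{equation}\label{e:chain}
F^0\subset G_{u_0+1},\qquad(F^{k+1})_R\subset(F^k)_{r_k}.
\end{equation}

Let $m$ be the least integer $m\ge0$ with $r_m\ge\sqrt N\diam M$, so that $(F^m)_{r_m}=M^N$. For $0\le j\le m$ and $t\in[j,j+1)$, put $k=m-j$ and
\[
S_t=(F^k)_{r(t)},\qquad r(t)=r_k-(t-j)(r_k-R).
\]
For $t\ge m+1$ put $S_t=(F^0)_R$. By \eqref{e:chain}, the set
\[
S=\{(t,x):0\le t\le m+1,\ x\in S_t\}
\]
is closed. It contains $\{0\}\times M^N$.

We apply Theorem~\ref{t:crit} to $S$, with $N$ Brownian motions and one further process, a clock. The clock moves at unit speed on $[0,m+1]$ and stops at $m+1$. Its generator is $a\mapsto a'$, and the smooth functions with $a'(m+1)=0$ form a core. Suppose that $a(t)+\sum_i\psi_i(x_i)$ attains its maximum over $S$ at $(t,x)$. We must show that
\begin{equation}\label{e:goal}
a'(t)+\frac12\sum_i\Delta\psi_i(x_i)\le0 .
\end{equation}
The point $x$ maximizes $\psi=\sum_i\psi_i$ over $S_t$, so Lemma~\ref{l:key} applies and provides $\ell\ge0$. If $t=m+1$, then \eqref{e:goal} follows at once. Otherwise, for small $\varepsilon>0$,
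\[
a(t+\varepsilon)+\max_{S_{t+\varepsilon}}\psi\le a(t)+\psi(x).
\]
The second inequality in \eqref{e:key} now gives $a'(t)\le\ell r_k\le\kappa_k\ell/(4K)$. Together with the first inequality, this proves \eqref{e:goal}.

So from every $x\in M^N$ there starts a co-adapted coupling with $X(t)\in S_t$ for all $t\ge0$, almost surely. If $t\in[j,j+1)$ with $j\le m$, then \eqref{e:chain} gives
\[
\delta(X(t),G)\le u_0+1+\sum_{k\le m-j}r_k\le u_0+1+\frac{\vartheta}{\vartheta-1}\,r_m\vartheta^{-j}.
\]
If $t\ge m+1$, then $\delta(X(t),G)\le u_0+1+R$. Since $r_m\le r_0+\vartheta\sqrt N\diam M$ and $d\le e^{\max|\alpha|}\delta$, this proves \eqref{e:main} with $c=\log\vartheta$.
\end{proof}

\section{Corollaries and Remarks}\label{s:cor}

In this section $C$ and $c$ denote positive constants which depend only on $M$ and may change from line to line. The first corollary is a counterpart, for arbitrary Lipschitz functions, of the couplings of deterministic distance in \cite{PP1}.

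\begin{corollary}\label{c:lip}
Let $f:M^N\to\R$ be $1$-Lipschitz, with median $m_f$. From every initial configuration there starts a co-adapted coupling such that, almost surely,
\[
|f(X(t))-m_f|\le C\big(1+\sqrt Ne^{-ct}\big)\qquad\text{for all }t\ge0 .
\]
\end{corollary}

\begin{proof}
Apply \eqref{e:com} to the sets $\{f\le m_f\}$ and $\{f\ge m_f\}$. It follows that $G=\{|f-m_f|\le C\}$ has measure at least $1/2$. Now use Theorem~\ref{t:main}.
\end{proof}

\begin{corollary}
Let $n\ge3$, and let $W_1$ be the Kantorovich distance between probability measures on $M$. From every initial configuration there starts a co-adapted coupling whose empirical measure satisfies, almost surely,
\[
W_1\Big(\frac1N\sum_{i=1}^N\delta_{X_i(t)},\,\frac{\mathrm{vol}}{\mathrm{vol}(M)}\Big)\le C\big(N^{-1/n}+e^{-ct}\big)\qquad\text{for all }t\ge0 .
\]
\end{corollary}

\begin{proof}
The left side is an $N^{-1/2}$-Lipschitz function of the configuration. Its mean for independent uniform points is at most $CN^{-1/n}$ by \cite{Dud}, so its median obeys a bound of the same form. Apply Corollary~\ref{c:lip}.
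\end{proof}

No configuration of $N$ points achieves a smaller order than $N^{-1/n}$. Next we return to the game, now with several Brownian Lions.

\begin{corollary}\label{c:lions}
From every initial configuration there starts a co-adapted coupling with the following property, almost surely. For all $t\ge C\log N$, every ball in $M$ of radius $\rho\in[CN^{-1/(n+2)},\diam M]$ contains between $cN\rho^n$ and $CN\rho^n$ of the particles.
\end{corollary}

\begin{proof}
We may assume that $N$ is large, since otherwise the range of radii can be made empty. Let $G$ be the set of configurations in which every ball of radius $\rho\in[N^{-1/(n+2)},2\diam M]$ contains between $c_0N\rho^n$ and $C_0N\rho^n$ points. For suitable $c_0,C_0>0$, Chernoff's bound and a union bound over nets at dyadic radii give $\mu(G)\ge1/2$. By Theorem~\ref{t:main}, for $t\ge C\log N$ there is $y\in G$ with $d(X(t),y)\le C_1$. At most $4C_1^2/\rho^2$ indices satisfy $d(X_i(t),y_i)>\rho/2$. In the stated range of radii this number is at most $\frac12c_0N(\rho/2)^n$. Comparison with the concentric balls of radii $\rho/2$ and $2\rho$ completes the proof.
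\end{proof}

Thus, in every compact arena, a large enough pride of Brownian Lions has a strategy which brings one of them within $\varepsilon$ of the Man by a deterministic time, and keeps one of them that close ever after, however the Man moves.

\begin{remark}\label{r:sharp}
The three terms in \eqref{e:main} are needed for every coupling, co-adapted or not. Let $V\subset M$ be a closed ball of half the volume, and let $G=V^k\times M^{N-k}$, so that $\mu(G)=2^{-k}$. Then $\E\,d(X(t),G)^2=\sum_{i\le k}\E\,d(X_i(t),V)^2$ converges to $ck$. This accounts for the first two terms.

For the third, let $\phi\in\D$ be a non-constant eigenfunction, with $\Delta\phi=-\lambda_1\phi$ and $|\nabla\phi|\le1$. The function $f(x)=N^{-1/2}\sum_i\phi(x_i)$ is $1$-Lipschitz, and $G=\{f\le C\}$ has measure at least $1/2$. If all particles start at a maximum of $\phi$, then
\[
\E\,d(X(t),G)\ge\E f(X(t))-C=\sqrt N\,e^{-\lambda_1t/2}\max\phi-C .
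\]
\end{remark}

\begin{remark}
The last term in \eqref{e:main} can be dropped for most initial configurations. Indeed, Lemma~\ref{l:key} and Theorem~\ref{t:crit} show that a coupling started in $(F^0)_R$ can be kept there, and this set has measure at least $1-e^{-\sigma_0^2}$.
\end{remark}

\begin{remark}
A bounded distance in $M^N$ allows a bounded number of particles to be placed arbitrarily. So Theorem~\ref{t:main} does not keep individual pairs of particles apart, and by \cite{BBK1} no theorem which covers convex domains can do so. On a closed manifold of dimension $n\ge2$ it is natural to ask whether $N$ co-adapted Brownian motions can keep all their mutual distances above $cN^{-1/n}$. We leave this question open.
\end{remark}

\end{document}
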